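\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}

\title[Straightening curved Kakeya and Nikodym sets]{Straightening curved Kakeya sets and Nikodym sets by explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of the two reductions of Gao, Liu and Xi from curved Kakeya problems to the Euclidean one. Their straightening theorem for translation-invariant phases under Bourgain's condition is proved in full, by one integration and one trace. The change of variables is explicit and global.

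For Nikodym sets on manifolds of constant sectional curvature, a single central projection turns base points into directions. This proves their reduction when Kakeya and Nikodym sets are both defined by whole segments, and when both are defined by subsets of positive length. Their printed statement mixes the two conventions. That reading is not covered by their argument, and we do not prove it in dimensions $d\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kakeya sets, Nikodym sets and curved Kakeya sets}
We start with two versions of the Euclidean notion.

\begin{definition}
A \textbf{Kakeya set} is a compact subset of $\R^d$ containing a unit segment in every direction. A \textbf{weak Kakeya set} is a bounded subset of $\R^d$ which, for every direction, contains a measurable subset of positive length of some line in that direction.
\end{definition}

The Kakeya conjecture predicts that Kakeya sets have dimension $d$. Davies \cite{Dav} proved it for $d=2$, and Wang and Zahl \cite{WZ} for $d=3$. In 2026 OpenAI announced a proof of the local smoothing conjecture, which implies the Kakeya maximal conjecture in every dimension (see \cite{Wan,BFK}). We make no use of that announcement.

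Throughout, $\dim$ is any fixed one of the Hausdorff, lower Minkowski and upper Minkowski dimensions. For an unbounded set it means the supremum over bounded subsets. Manifolds are normalized to have injectivity radius at least $10$.

\begin{definition}[\cite{MS,Sog}]\label{defN}
For a Borel set $\Omega\subset M^d$ and $0<\lambda<1$, let $\Omega^\star_\lambda$ consist of the points lying on some unit geodesic segment $\gamma$ with $|\gamma\cap\Omega|\ge\lambda$. Then $\Omega$ is a \textbf{Nikodym set} if $\Omega^\star_\lambda$ has positive measure for all $\lambda$ near $1$.
\end{definition}

In constant curvature, lower bounds for these sets were obtained by Sogge \cite{Sog}, Xi \cite{Xi}, and Dai, Gong, Guo and Zhang \cite{DGGZ}. Gao, Liu and Xi \cite[Theorem 1.5]{GLX} then reduced the problem to the Euclidean Kakeya problem. We prove the reduction in the following form.

\begin{theorem}\label{thmN}
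Let $M^d$, $d\ge2$, have constant sectional curvature, and let $\Omega\subset M^d$ be a Borel set.
\begin{enumerate}
\item[(a)] Assume that all Kakeya sets in $\R^d$ have dimension at least $\alpha$. If each point of a set of positive measure lies on a unit geodesic segment with a non-degenerate subarc in $\Omega$, then $\dim\Omega\ge\alpha$.
\item[(b)] Assume that all weak Kakeya sets in $\R^d$ have dimension at least $\alpha$. If $\Omega^\star_\lambda$ has positive measure for one $\lambda>0$, in particular if $\Omega$ is a Nikodym set, then $\dim\Omega\ge\alpha$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corN}
On a three-dimensional manifold of constant sectional curvature, Nikodym sets in the sense of Definition \ref{defN} have dimension $3$.
\end{corollary}

\begin{remark}\label{scope}
Read literally, \cite[Theorem 1.5]{GLX} combines the assumption of (a) with the Nikodym sets of Definition \ref{defN}. Its proof appeals to \cite[Theorem 11.11]{Mat15}, where Nikodym sets contain whole segments. A diffeomorphism does not turn a subset of positive length into a segment, so that argument addresses (a) only.

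The mixed statement would follow from (b) if bounds for Kakeya sets passed to weak Kakeya sets. Keleti and M\'ath\'e \cite[Section 1.1]{KM} leave this implication open, even for compact sets and $\alpha=d$. We do not prove it. The mixed statement holds for $d=3$ by Corollary \ref{corN}, and for $d=2$ by the same proof with C\'ordoba's estimate \cite{Cor}. For $d\ge4$ we obtain only (a) and (b).
\end{remark}

The second reduction concerns phase functions. Let $B\subset\R^{d-1}$ and $I\subset\R$ be the open balls of radius $\varepsilon_0$ about the origin. Write $\mathbf x=(x,t)\in B\times I$ and $y\in B$.

\begin{definition}[\cite{Bou,GWZ}]\label{defP}
A smooth phase $\phi$ is \textbf{translation-invariant} if
\[
\phi(x,t;y)=\langle x,y\rangle+\psi(t;y),\qquad \psi(0;y)=0.
\]
Put $G_0=\bigwedge_{j=1}^{d-1}\partial_{y_j}\nabla_{\mathbf x}\phi$. The phase is \textbf{non-degenerate} if $(G_0\cdot\nabla_{\mathbf x})\nabla_y^2\phi$ is everywhere invertible. It satisfies \textbf{Bourgain's condition} if, at each point, $(G_0\cdot\nabla_{\mathbf x})^2\nabla_y^2\phi$ is a scalar multiple of $(G_0\cdot\nabla_{\mathbf x})\nabla_y^2\phi$.
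\end{definition}

H\"ormander's rank condition on $\nabla_{\mathbf x}\nabla_y\phi$ is automatic for such phases.

\begin{definition}
A \textbf{curved Kakeya set} for $\phi$ is a set which, for each $y\in B$, contains one of the curves
\[
\Gamma_y(\omega)=\{\mathbf x\in B\times I:\nabla_y\phi(\mathbf x;y)=\omega\},\qquad\omega\in B.
\]
\end{definition}

Bourgain \cite{Bou} found a translation-invariant phase in $\R^3$ whose curves compress into a surface. Guo, Wang and Zhang \cite{GWZ} showed that Bourgain's condition excludes such compression. The next theorem is \cite[Theorem 1.12]{GLX}, with the additional term $q(y)$ allowed there equal to zero.

\begin{theorem}\label{thmP}
Let $d\ge3$, and let $\phi$ be a non-degenerate translation-invariant phase satisfying Bourgain's condition. Then $h=\partial_t\psi(0;\cdot)$ has non-degenerate Hessian, and
\begin{equation}\label{form}
\psi(t;y)=a(t)h(y)+\langle b(t),y\rangle+g(t)\qquad\text{on }I\times B,
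\end{equation}
with $a,b,g$ smooth and $a'>0$. Hence the inverse $\kappa$ of the diffeomorphism $\Phi(x,t)=(x+b(t),a(t))$ satisfies
\begin{equation}\label{normal}
\phi(\kappa(x,t);y)=\langle x,y\rangle+t\,h(y)+f(t),\qquad f=g\circ a^{-1}.
\end{equation}
The map $\Phi$ sends each curved Kakeya set to a set containing a straight segment in every direction from a non-empty open set. Every lower bound for the dimension of Kakeya sets in $\R^d$ holds for these curved Kakeya sets.
\end{theorem}

The range $d\ge3$ is the one intended in \cite{GLX}, and it is necessary (Remark \ref{plane}).

\subsection{Earlier proofs}
The proof of Theorem \ref{thmP} in \cite{GLX} first shows, using $2\times2$ minors, that the scalar in Bourgain's condition is independent of $y$. It then solves a second-order linear system to find a translation in $x$, and a nonlinear second-order equation, locally by Picard--Lindel\"of, to find a change of the variable $t$. We integrate Bourgain's condition first. Both changes of variables can then be read off from \eqref{form}, and neither equation is needed.

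Our integrated identity \eqref{hess} is the translation-invariant case of a reformulation due to Nadjimzadah \cite[Proposition 1.13]{Nad}. The rigidity that we extract from it is that of \cite[Lemma 4.1]{GLX}, proved here by a trace, as in Schur's lemma in Riemannian geometry. Bourgain's condition alone does not allow straightening \cite{Nad}. General straightenable families are studied through spray geometry in \cite{GGNSZ}.

For Nikodym sets, \cite{GLX} builds Beltrami's charts separately on the sphere and on hyperbolic space, compares the metrics, and then applies the projective map of \cite{Tao,Mat15}. We merge these steps into the single identity \eqref{line}, valid for all three signs of the curvature.

Any such projection yields only a positive-measure set of directions. The passage to all directions is not discussed in \cite{GLX}. It is due to Keleti and M\'ath\'e \cite{KM}, and we include a proof.

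\subsection{Organization}
Section \ref{secN} proves Theorem \ref{thmN} and Corollary \ref{corN}. Section \ref{secP} proves Theorem \ref{thmP}. It is independent of Section \ref{secN}, except that Lemma \ref{dir} is used for the final dimension bound.

\section{The Nikodym problem on manifolds}\label{secN}

We treat both parts of Theorem \ref{thmN} together. Say that a set \emph{carries} a curve if it contains a non-degenerate subarc of the curve, in case (a), or a measurable subset of the curve of positive length, in case (b).

We use the following standard facts \cite{Mat95,Kec}.
\begin{itemize}
\item Lipschitz maps do not increase $\dim$. Neither does taking the product with a compact set of upper Minkowski dimension zero.
\item Every set lies in a $G_\delta$ set of the same dimension. For the Minkowski dimensions, take the closure.
\item The projection of a Borel subset $Z$ of a product of Euclidean spaces is Lebesgue measurable, and $Z$ has a measurable section over it (Jankov--von Neumann).
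\end{itemize}
The compact arcs contained in a $G_\delta$ set form a $G_\delta$ subset of any continuous family of arcs. By this and Fubini's theorem, being carried by a $G_\delta$ set is a Borel condition in both cases.

\subsection{Nikodym sets on manifolds}
The following Euclidean lemma is proved in Section \ref{secD}.

\begin{lemma}[cf.\ \cite{KM}]\label{dir}
Let $W\subset\R^{d-1}$ have positive measure. Suppose that for each $w\in W$ the set $E\subset\R^d$ carries a line with direction $(w,1)$. Then there is a set $K$ with $\dim K\le\dim E$ which is a Kakeya set in case (a), and a weak Kakeya set in case (b).
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmN}]
We may assume that the given base points lie in a unit ball, and that $\Omega$ is a $G_\delta$ subset of the concentric closed ball of radius $2$. After scaling the metric, the concentric ball of radius $3$ is isometric to a ball in one of the hypersurfaces
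\[
\Sigma_k=\{X\in\R^{d+1}:X_0^2+k(X_1^2+\dots+X_d^2)=1,\ X_0>0\},\qquad k=1,0,-1,
\]
with its standard metric of curvature $k$. For $k=1$, the bound on the injectivity radius keeps the ball inside a hemisphere.

The ratios $u_i=X_i/X_0$, $1\le i\le d$, are coordinates on $\Sigma_k$. The geodesic through $x$ with unit velocity $v$ is
\[
\gamma(s)=\cs(s)\,x+\sn(s)\,v,
\]
where $(\cs s,\sn s)$ is $(\cos s,\sin s)$, $(1,s)$ or $(\cosh s,\sinh s)$, respectively.

Since $x$ and $v$ are linearly independent, $v_i\ne u_i(x)v_0$ for some $i$. Let $A_i$ be the set of $x$ admitting a geodesic segment that is carried by $\Omega$ and satisfies this inequality. These sets are projections of Borel sets, and they cover the base points. So one of them, say $A_d$, has positive measure. By Fubini's theorem there is $\tau$ such that
\[
W=\{w\in\R^{d-1}:(w,\tau)\in u(A_d)\}
\]
has positive measure. Define
\[
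\ell(X)=X_d-\tau X_0,\qquad P(X)=\frac{(X_1,\dots,X_{d-1},X_0)}{\ell(X)},\qquad E=P(\Omega\setminus\ker\ell).
\]

Fix $w\in W$, with its point $x\in A_d$ and velocity $v$. Then $\ell(x)=0$ and $\ell(v)\ne0$. Thus $\ell(\gamma(s))=\sn(s)\ell(v)$, and for $s\neq0$ on the segment,
\begin{equation}\label{line}
P(\gamma(s))=P(v)+\frac{\cs(s)}{\sn(s)}\,\frac{x_0}{\ell(v)}\,(w,1).
\end{equation}
As $(\cs/\sn)'=-1/\sn^2\ne0$, the set $E$ carries a line with direction $(w,1)$.

A bounded part of $E$ comes from a part of $\Omega$ on which $|\ell|$ is bounded below, and $P$ is Lipschitz there. Hence $\dim E\le\dim\Omega$, and Lemma \ref{dir} gives $\alpha\le\dim K\le\dim\Omega$.
\end{proof}

\subsection{The missing directions}\label{secD}
Put $n=d-1$. The next statement is \cite[Lemma 1.2]{KM}. We prove it by a random covering argument of the kind used there.

\begin{lemma}\label{add}
If $W\subset\R^n$ is compact and has positive measure, there is a compact set $T$ of upper Minkowski dimension zero such that $W+T$ has non-empty interior.
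\end{lemma}

\begin{proof}
We may assume $W\subset[0,1]^n$. Put $r_k=2^{-k^3}$ and $m_k=r_k/r_{k+1}$. Call a closed dyadic cube $Q\subset[0,1]^n$ of side $r_k$ \emph{heavy} if $|W\cap Q|\ge2^{-k}|W||Q|$. The unit cube is heavy. The subcubes of $Q$ of side $r_{k+1}$ are indexed by digits in $\{0,\dots,m_k-1\}^n$. If $Q$ is heavy, then a proportion at least $p_k=2^{-k-1}|W|$ of them are heavy.

Choose $N_k=\lceil n(k+1)^3/p_k\rceil$ independent uniform elements of $(\mathbb Z/m_k\mathbb Z)^n$. Let $T_k$ consist of their representatives in $(-m_k,m_k)^n$, so that $\#T_k\le2^nN_k$. Fix a heavy cube $Q$ of side $r_k$ and a digit $e$. The probability that no heavy subcube of $Q$ has a digit $e'$ with $e-e'\in T_k$ is at most $\exp(-n(k+1)^3)$. There are at most $2^{n(k+1)^3}$ pairs $(Q,e)$, so some choice of $T_k$ works for all of them.

Let $T=\{\sum_{k\ge0}r_{k+1}z_k:z_k\in T_k\}$. This compact set is covered by $\prod_{j<k}\#T_j=2^{O(k^2)}$ cubes of side $2r_k$, so it has upper Minkowski dimension zero.

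Given $x=\sum r_{k+1}e_k\in[0,1]^n$, choose digits $e_k'$ successively so that $e_k-e_k'\in T_k$ and the resulting nested cubes are heavy. Their common point $x'$ lies in $W$, and $x-x'\in T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dir}]
Enlarge $E$ to a $G_\delta$ set, and write $L_{p,w}(t)=(p+tw,t)$. For a closed rational interval $J$, let $Z_J$ be the Borel set of pairs $(p,w)$ such that $L_{p,w}(t)\in E$ for all $t\in J$ in case (a), or for a positive-measure set of $t\in J$ in case (b).

The projections of the sets $Z_J$ cover $W$, so one of them has positive measure. Apply Lusin's theorem to a measurable section. This gives a compact set $W_0$ of positive measure and a continuous function $p$ on $W_0$ with $(p(w),w)\in Z_J$. The set
\[
E_0=E\cap\bigcup_{w\in W_0}L_{p(w),w}(J)
\]
is bounded, and it is compact in case (a).

Take $T$ from Lemma \ref{add}, applied to $W_0$, and put
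\[
E_1=\{(x+tz,t):(x,t)\in E_0,\ z\in T\}.
\]
This is a Lipschitz image of $E_0\times T$, so $\dim E_1\le\dim E$. The shear by $z$ sends $L_{p,w}$ to $L_{p,w+z}$. Thus $E_1$ carries a line in every direction from an open set, and in case (a) it contains the whole segment over $J$. Dilate $E_1$ by $|J|^{-1}$, and let $K$ be a union of finitely many rotated copies that covers all directions.
\end{proof}

\subsection{Three-dimensional manifolds}
We use \cite[Theorem 1.2]{WZ}. For each $\epsilon>0$ there is $C>1$ such that the following holds for all small $\delta$. If $\mathbb T$ is a family of $\delta$-tubes in the unit ball of $\R^3$ with $\delta$-separated directions, and $Y(T)\subset T$ are measurable sets with $|Y(T)|\ge\lambda|T|$, then
\begin{equation}\label{wz}
\Bigl|\bigcup_{T\in\mathbb T}Y(T)\Bigr|\ge\delta^\epsilon\lambda^C\sum_{T\in\mathbb T}|T|.
\end{equation}

\begin{proof}[Proof of Corollary \ref{corN}]
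By Theorem \ref{thmN}(b), it suffices to show that a weak Kakeya set $K\subset B(0,1/4)$ has Hausdorff dimension $3$. This is the usual pigeonholing. For some $\eta>0$, the directions whose line meets $K$ in length at least $\eta$ have positive outer measure.

Cover $K$ by balls of small radii $\rho_j$. Since $\sum_{k\ge2}k^{-2}<1$, there is a large $k$ with the following property. For a set of directions of outer measure $\gtrsim k^{-2}$, the $N$ balls with $2^{-k-1}<\rho_j\le2^{-k}$ cover length at least $\eta k^{-2}$ of the line.

Put $\delta=2^{-k}$, and choose $\gtrsim k^{-2}\delta^{-2}$ of these directions that are $\delta$-separated. Shade the corresponding tubes by the concentric balls of radius $2\delta$. Then \eqref{wz} applies with $\lambda\gtrsim k^{-2}$ and gives $N\delta^3\gtrsim\delta^\epsilon k^{-2C-2}\gtrsim\delta^{2\epsilon}$. Hence $\sum_j\rho_j^{3-2\epsilon}\gtrsim1$, uniformly in the cover.
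\end{proof}

\section{Translation-invariant phases under Bourgain's condition}\label{secP}

\subsection{Proof of Theorem \ref{thmP}}
Put $H=\nabla_y^2\psi=\nabla_y^2\phi$. We have $G_0=\pm(-\nabla_y\partial_t\psi,1)$, so $G_0\cdot\nabla_{\mathbf x}$ acts as $\pm\partial_t$ on functions of $(t,y)$. The hypotheses therefore say that $\partial_tH$ is invertible and that
\[
\partial_t^2H=c(t,y)\,\partial_tH
\]
for a scalar $c$, which is smooth because $\partial_tH$ is invertible. In particular, $\nabla^2h=\partial_tH(0,\cdot)$ is invertible.

Since $H(0,\cdot)=0$, integration in $t$ gives
\begin{equation}\label{hess}
\nabla_y^2\psi(t;y)=a(t,y)\,\nabla^2h(y),\qquad a(t,y)=\int_0^t\exp\Bigl(\int_0^sc(r,y)\,dr\Bigr)ds.
\end{equation}
Note that $\partial_ta>0$.

Let subscripts denote derivatives in $y$. By \eqref{hess}, $\psi_{ijk}-a\,h_{ijk}=a_kh_{ij}$. The left side is symmetric in $i$ and $k$, so
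\[
a_kh_{ij}=a_ih_{kj}.
\]
Multiply by the $(i,j)$ entry of $(\nabla^2h)^{-1}$ and sum over $i$ and $j$. This gives $(d-1)a_k=a_k$. As $d\ge3$, the function $a$ depends on $t$ alone.

Now \eqref{hess} says that $\psi-a(t)h$ is affine in $y$, which is \eqref{form}. Thus
\[
\phi(x,t;y)=\langle x+b(t),y\rangle+a(t)h(y)+g(t).
\]
Since $a'>0$, the map $\Phi$ is a diffeomorphism from $\R^{d-1}\times I$ onto $\R^{d-1}\times a(I)$, and \eqref{normal} follows.

Finally, $\Phi$ maps $\Gamma_y(\omega)$ onto a non-empty open part of the line
\[
\{(x,t):x+t\nabla h(y)=\omega\},
\]
whose direction is $(-\nabla h(y),1)$. The set $\nabla h(B)$ is open because $\nabla^2h$ is invertible. For a curved Kakeya set $E$, let $E'=E\cap(B\times\frac12I)$. Then $\Phi$ is Lipschitz on $E'$, and $\Phi(E')$ contains a segment in each of these directions. Case (a) of Lemma \ref{dir} gives a Kakeya set $K$ with $\dim K\le\dim E$. \qed

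\subsection{Applications}
Theorem \ref{thmP} and \cite[Theorem 1.1]{WZ} recover \cite[Corollary 1.13]{GLX}.

\begin{corollary}
For $d=3$ and $\phi$ as in Theorem \ref{thmP}, all curved Kakeya sets have dimension $3$.
\end{corollary}

Formula \eqref{form} also classifies these phases. Indeed, if $\psi$ has that form, with $a'>0$ and $\nabla^2h$ invertible, then $\partial_tH=a'\nabla^2h$ is invertible and $\partial_t^2H=(a''/a')\,\partial_tH$.

\begin{remark}\label{plane}
For $d=2$ the matrix $H$ is a scalar, so every non-degenerate phase satisfies Bourgain's condition. The normal form then fails, even locally and with a term $q(y)$ allowed. Take $\phi=xy+ty^2+t^2y^3$, and let $\tau$ be the second component of $\kappa$. Two derivatives in $y$ would give
\[
2\tau+6\tau^2y=t\,h''(y)+q''(y).
\]
As $(x,t)$ varies, the right side stays on a line in the space of functions of $y$, while the left side traces an arc of a parabola.
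\end{remark}

\end{document}
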